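\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\ko}{\mathbf k}
\newcommand{\Fnil}{\operatorname{Fnil}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Irreducibly unfaithful and non-injective subsets]
{Irreducibly unfaithful and non-injective subsets\\ of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

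\begin{abstract}
A group has Property $P(n)$ if any $n$ non-trivial elements act non-trivially in a common irreducible unitary representation. It has Property $Q(n)$ if any $n$ distinct elements have distinct images in such a representation. Among countable groups, Caprace and de la Harpe characterized those with $P(n)$ for every $n$, and those with $Q(n)$ for $n\le5$.

We characterize both properties for every $n$ and for all locally compact groups, with no countability assumption. The two statements are special cases of a theorem on families of finite subsets of prescribed sizes. We also give a numerical test for an individual finite subset to be irreducibly faithful, and we describe exactly the unfaithful subsets of least size.

It follows that $Q(9)$ is not equivalent to any $P(k)$. Together with the characterization of $Q(n)$, this settles both parts of a question of Caprace and de la Harpe. A Polish group with $P(1)$ and without $P(2)$ shows that local compactness cannot be weakened to the Gelfand--Raikov property.
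\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Properties $P(n)$ and $Q(n)$}

Let $G$ be a Hausdorff topological group with identity element $e$. By a representation of $G$ we mean a continuous unitary representation. Following \cite{CaHa--20}, we call a subset $F\subset G$ \textbf{irreducibly faithful} if $F\smallsetminus\{e\}$ is disjoint from the kernel of some irreducible representation, and \textbf{irreducibly unfaithful} if it is not. We call $F$ \textbf{irreducibly injective} if some irreducible representation is one-to-one on $F$. The group has \textbf{Property $P(n)$} [respectively \textbf{Property $Q(n)$}] when all its subsets with at most $n$ elements are irreducibly faithful [respectively irreducibly injective].

Locally compact groups have $P(1)$ by the Gelfand--Raikov Theorem \cite{GeRa--43}, and $P(2)$ by a result of Walter \cite[Proposition 2]{Walt--74}. For arbitrary $n$, Caprace and de la Harpe determined the \emph{countable discrete} groups with $P(n)$ \cite[Theorem 1.1]{CaHa--20}. Their proof builds on the extension to countable groups, by Bekka and de la Harpe \cite{BeHa--08}, of Gasch\"utz' criterion for the existence of a faithful irreducible representation \cite{Gasc--54}. It uses countability through direct integral decompositions. They also proved that, for countable groups, $Q(3)$, $Q(4)$ and $Q(5)$ are equivalent to $P(3)$, $P(6)$ and $P(9)$ respectively. They asked whether $Q(n)$ has an algebraic characterization for every $n$, and whether it is always equivalent to some $P(k)$ \cite[Question 5.8]{CaHa--20}. Later work on related problems concerns faithful irreducible representations of some Lie groups \cite{Sema--23} and centre-preserving representations of finite groups \cite{CaJT--26}.

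\vskip.2cm

Our main result involves two notions. Let $W$ be a finite simple $\Z[G]$-module. By the theorems of Schur and Wedderburn, $\ko=\End_G(W)$ is a finite field. Set $q=|\ko|$ and $m=\dim_\ko W$. An abelian normal subgroup of $G$ is a $\Z[G]$-module under conjugation. We call it an \textbf{obstruction of type $(q,m)$} if it is isomorphic to the direct sum $W^{m+1}$ for such a module $W$. These are the subgroups which appear in \cite[Theorem 1.1]{CaHa--20}. Their definition does not involve the topology of $G$. For instance, a central subgroup $C_p\times C_p$, with $p$ prime, is an obstruction of type $(p,1)$.

A \textbf{direction} in a vector space is a subspace of dimension one. A subset $X$ \textbf{determines} the directions spanned by the vectors $x-y$, for distinct $x,y\in X$. The number of directions in $\F_q^{m+1}$ is
$$
N(q,m)=q^m+\dots+q+1 .
$$
We write $\alpha(q,m)$ for the least size of a subset of $\F_q^{m+1}$ which determines all of them.

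The following theorem is proved in Section \ref{sec:main}.

\begin{thm}\label{thm:main}
Let $G$ be a locally compact group and let $n_1,\dots,n_r$ be positive integers. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item There are subsets $F_1,\dots,F_r$ of $G$, with $|F_i|\le n_i$, such that no irreducible representation of $G$ is injective on every one of them.
\item For some pair $(q,m)$, the group $G$ contains an obstruction of type $(q,m)$, and there are subsets $X_1,\dots,X_r$ of $\F_q^{m+1}$, with $|X_i|\le n_i$, which together determine all directions.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:PQ}
Let $G$ be a locally compact group and $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item $P(n)$ fails for $G$ if and only if $G$ contains an obstruction of some type $(q,m)$ with $N(q,m)\le n$.
\item $Q(n)$ fails for $G$ if and only if $G$ contains an obstruction of some type $(q,m)$ with $\alpha(q,m)\le n$.
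\end{enumerate}
\end{cor}

\begin{proof}
Part (ii) is the case $r=1$. For (i), take $r=n$ and $n_1=\dots=n_r=2$. A representation separates $x$ from $y$ exactly when it is non-trivial on $xy^{-1}$, so (1) is the negation of $P(n)$. Moreover, $n$ pairs of points can determine all directions if and only if $n\ge N(q,m)$.
\end{proof}

For countable discrete groups, Part (i) is \cite[Theorem 1.1]{CaHa--20}; our proof does not use that theorem. Part (ii) answers the first half of \cite[Question 5.8]{CaHa--20}, and appears to be new already for finite groups. Since $N(q,m)\le\binom{\alpha(q,m)}2$, each $Q(n)$ amounts to the absence of obstructions from a finite list of types, and this list can be found by a finite search.

In a connected group, finite normal subgroups are central. Hence:

\begin{cor}
For a connected locally compact group, $P(n)$ [respectively $Q(n)$] fails if and only if the centre contains $C_p\times C_p$ for a prime $p$ with $p+1\le n$ [respectively $\alpha(p,1)\le n$].
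\end{cor}

The proof of Theorem \ref{thm:main} has two steps. First we translate the problem into the abstract group algebra $\CC[G]$. This removes both the topology and the cardinality, and leaves us with a finite nilpotent normal subgroup. Then we replace a subset $F$ of the group by subsets of vector spaces which are no larger than $F$, and whose differences account for the relevant quotients $xy^{-1}$ (Proposition \ref{prop:linear}).

\subsection{Individual finite subsets}

For $S\subset G$, let $\nc S$ be the normal subgroup generated by $S$ in the algebraic sense, with no topological closure taken. Let $\Fnil(G)$ be the union of the finite nilpotent normal subgroups of $G$. By Fitting's Theorem this union is directed.

\begin{thm}\label{thm:finite}
Let $G$ be a locally compact group and $F$ a finite subset of $G\smallsetminus\{e\}$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
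\item $F$ is irreducibly faithful.
\item $F\cap\Fnil(G)$ is irreducibly faithful.
\item With the convention $1/\infty=0$, we have
$$
\sum_{S\subset F}\frac{(-1)^{|S|}}{|\nc S|}\ne0 .
$$
\end{enumerate}
In particular, $F$ is irreducibly faithful in $G$ if and only if it is so in the underlying discrete group.
\end{thm}

For countable groups, and with soluble subgroups in place of nilpotent ones, the equivalence of (i) and (ii) is in \cite[Proposition 4.2]{CaHa--20}.

\begin{thm}\label{thm:least}
Let $n\ge2$ and let $G$ be a locally compact group with $P(n-1)$. A subset $F$ of size $n$ is irreducibly unfaithful if and only if, for some obstruction $V$ in $G$, it consists of one non-trivial element from each simple submodule of $V$.
\end{thm}

This sharpens \cite[Theorem 4.5]{CaHa--20}, where it is shown for countable groups that $\nc F\cong W^{\ell+1}$ for some $\ell\ge m$. We find that $\ell=m$ always.

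\subsection{Comparing $Q(n)$ with $P(k)$}

The general implications obtained in \cite[Proposition 1.15]{CaHa--20} are $P(\binom n2)\Rightarrow Q(n)\Rightarrow P(n)$. In Section \ref{sec:directions} we prove the following.

\begin{prop}\label{prop:compare}
In the class of locally compact groups:
\begin{enumerate}[label=(\roman*)]
\item $Q(n)$ implies $P(\lceil n^2/18\rceil)$;
\item $Q(6)$ is equivalent to $P(15)$;
\item some finite group has $Q(9)$ but not $P(31)$, and another has $P(31)$ but not $Q(9)$.
\end{enumerate}
\end{prop}

By (iii), there is no $k$ such that $Q(9)$ is equivalent to $P(k)$. The answer to the second half of \cite[Question 5.8]{CaHa--20} is therefore negative. We leave open whether $Q(7)$ and $Q(8)$ are of the form $P(k)$. We do not give a formula for $\alpha(q,m)$; the case of $\alpha(p,1)$ is \cite[Question 5.2]{CrLe--07}.

\subsection{Other groups and larger subsets}

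The characterization of Corollary \ref{cor:PQ} can only hold for a topological group with $P(1)$, and one might hope that nothing more is needed. Appendix \ref{app:Polish} shows otherwise.

\begin{prop}\label{prop:Polish}
There is a Polish group, nilpotent of class $2$, which has $P(1)$ but not $P(2)$.
\end{prop}

For infinite subsets the topology matters. The group $\Z_p$ of $p$-adic integers contains no obstruction, yet each of its characters is trivial on $p^j$ for large $j$. For discrete groups we prove the following in Appendix \ref{app:countable}.

\begin{prop}\label{prop:countable}
Let $G$ be a discrete group of any cardinality. A countable subset $F$ of $G$ is irreducibly faithful in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $G$ contains no obstruction;
\item $F\cap\Fnil(G)$ is finite and irreducibly faithful.
\end{enumerate}
\end{prop}

For $G$ countable, (i) is contained in \cite[Corollary 1.9]{CaHa--20}. By (ii), every countable group has an irreducible representation with kernel inside $\Fnil(G)$, as was asked in \cite[Question B.4]{CaHa--20}.

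\section{Irreducibly faithful subsets and the group algebra}

In this section and the next two, $G$ is a locally compact group.

\subsection{An algebraic criterion}

We write $\CC[G]$ for the algebra of finite linear combinations of elements of $G$, and we extend representations to it linearly.

\begin{lem}\label{lem:separate}
For every non-zero $a\in\CC[G]$, there is an irreducible representation $\pi$ of $G$ with $\pi(a)\ne0$.
\end{lem}

\begin{proof}
Write $a=\sum a_g g$. Choose a neighbourhood $O$ of $e$ such that the sets $gO$, for $a_g\ne0$, are pairwise disjoint. Choose a non-zero continuous function $f$ with compact support in $O$. Then $a*f=\sum a_g f(g^{-1}\,\cdot)$ is a non-zero element of $L^1(G)$.

The irreducible representations of $G$ separate the points of $L^1(G)$, because $L^1(G)$ embeds in $C^*(G)$ \cite[2.7.3 and 13.9]{Dixm--69}. So one of them satisfies $\pi(a)\pi(f)=\pi(a*f)\ne0$.
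\end{proof}

For a finite normal subgroup $N$, set $\mu_N=|N|^{-1}\sum_{g\in N}g$. This is a central self-adjoint idempotent of $\CC[G]$, and $\mu_M\mu_N=\mu_{MN}$. To a finite subset $F\subset G\smallsetminus\{e\}$ we attach
$$
F_0=\{x\in F\mid \nc x\text{ is finite}\}
\qquad\text{and}\qquad
\varepsilon_F=\prod_{x\in F_0}\big(1-\mu_{\nc x}\big).
$$
For finite groups, such inclusion--exclusion over normal subgroups is a classical approach to faithful irreducible representations; the history of that subject is told in \cite{Szec--16}. Condition (c) below is in the spirit of Connell's theorem on prime group rings \cite{Conn--63}.

\begin{prop}\label{prop:criterion}
For $F=\{x_1,\dots,x_n\}\subset G\smallsetminus\{e\}$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $F$ is irreducibly faithful.
\item $\varepsilon_F\ne0$.
\item There are conjugates $y_i$ of the $x_i$ such that $(1-y_n)\cdots(1-y_1)\ne0$ in $\CC[G]$.
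\end{enumerate}
\end{prop}

\begin{proof}
(a) $\Rightarrow$ (b). Let $\pi$ be irreducible with $F\cap\Ker(\pi)=\varnothing$. For $x\in F_0$, the operator $\pi(\mu_{\nc x})$ is the projection on the space of $\nc x$-fixed vectors. This closed subspace is invariant and proper, hence zero. Thus $\pi(\varepsilon_F)=\id$.

(b) $\Rightarrow$ (c). Let $G$ act by left translations on $\ell^2(G)$, taken with the counting measure. Continuity plays no role in this step. The subspace $\mathcal H=\varepsilon_F\,\ell^2(G)$ is non-zero and invariant. We claim that no $\nc{x_i}$ fixes a non-zero vector of $\mathcal H$. If $\nc{x_i}$ is finite, this follows from $\mu_{\nc{x_i}}\varepsilon_F=0$. If it is infinite, a fixed vector is square-summable and constant on infinite cosets, hence zero.

Consequently every non-zero vector of $\mathcal H$ is moved by some conjugate of $x_i$. Starting from a non-zero $\xi_0\in\mathcal H$, we can choose the $y_i$ one after the other so that $\xi_i=(1-y_i)\xi_{i-1}$ is non-zero. Then $(1-y_n)\cdots(1-y_1)\xi_0\neq0$.

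(c) $\Rightarrow$ (a). By Lemma \ref{lem:separate}, some irreducible representation $\pi$ does not vanish on the product. Then $\pi(y_i)\ne\id$, and so $\pi(x_i)\ne\id$, for every $i$.
\end{proof}

\subsection{Reduction to finite nilpotent normal subgroups}

We shall use the following theorem of Broline and Garrison \cite[Corollary 12.20]{Isaa--76}: \emph{in a finite group, a subgroup which is minimal among the kernels of irreducible complex representations is nilpotent.}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Expanding the product gives
$$
\varepsilon_F=\sum_{S\subset F_0}(-1)^{|S|}\mu_{\nc S}.
$$
So the sum in (iii) is the coefficient of $e$ in $\varepsilon_F$. Since $\varepsilon_F=\varepsilon_F^*\varepsilon_F$, this coefficient equals $\|\varepsilon_F\|_2^2$. Hence (i) and (iii) are equivalent, by Proposition \ref{prop:criterion}.

It is clear that (i) implies (ii). Assume (ii), and set $F_1=F\cap\Fnil(G)$, so that $F_1\subset F_0$. Let $U$ be the finite group $\nc{F_0}$, let $L$ be the image of $G$ in $\operatorname{Aut}(U)$, and let $\Gamma$ be the finite group $U\rtimes L$. The groups $G$ and $\Gamma$ induce the same automorphisms of $U$, so an element of $U$ has the same normal closure in both. By Condition (b) of Proposition \ref{prop:criterion}, a subset of $U$ is irreducibly faithful in $G$ if and only if it is so in $\Gamma$.

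Thus $F_1$ is disjoint from the kernel of some irreducible representation of $\Gamma$. It is then disjoint from a minimal such kernel $K$, and $K$ is nilpotent. An element of $F_0\cap K$ would have a nilpotent normal closure, and so would lie in $F_1$. Hence $F_0\cap K=\varnothing$. It follows that $\varepsilon_F=\varepsilon_{F_0}\ne0$, which gives (i).
\end{proof}

\begin{rem}
Local compactness enters the proofs of Theorems \ref{thm:main}, \ref{thm:finite} and \ref{thm:least} only through Lemma \ref{lem:separate}. They hold for every topological group whose irreducible representations separate the points of $\CC[G]$.
\end{rem}

\section{Simple submodules of a finite abelian normal subgroup}\label{sec:modules}

Let $A$ be a finite abelian normal subgroup of $G$. Let $\mathcal W$ be a set of representatives for the isomorphism classes of simple $\Z[G]$-submodules of $A$. For $W\in\mathcal W$, set
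$$
\ko_W=\End_G(W),\qquad m_W=\dim_{\ko_W}W,\qquad Y_W=\Hom_G(W,A).
$$
The field $\ko_W$ acts on $Y_W$ by precomposition. We recall two standard facts on semi-simple modules. First, $\varphi\mapsto\varphi(W)$ induces a bijection from the directions of $Y_W$ to the submodules of $A$ isomorphic to $W$. Second, the evaluation map
\begin{equation}\label{eq:socle}
\bigoplus_{W\in\mathcal W}Y_W\otimes_{\ko_W}W\longrightarrow A
\end{equation}
is injective. Hence a subspace $Y\le Y_W$ of dimension $m_W+1$ gives an obstruction $\sum_{\varphi\in Y}\varphi(W)$ of type $(|\ko_W|,m_W)$, whose simple submodules correspond to the directions of $Y$.

The next lemma is a relative form of the criteria of Akizuki and Gasch\"utz, for which see \cite{Szec--16}.

\begin{lem}\label{lem:abelian}
For each $W\in\mathcal W$, let $D_W$ be a subset of $Y_W\smallsetminus\{0\}$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
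\item Some irreducible representation of $G$ is non-trivial on $\varphi(W)$ for all $W\in\mathcal W$ and all $\varphi\in D_W$.
\item For each $W\in\mathcal W$, there is a $\ko_W$-linear map $Y_W\to\ko_W^{m_W}$ whose kernel is disjoint from $D_W$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\varphi(W)$ is the normal closure of any of its non-trivial elements. By Proposition \ref{prop:criterion}, Condition (i) therefore means that the product of all the $1-\mu_{\varphi(W)}$ is non-zero. This product lies in the commutative algebra $\CC[A]$. It is non-zero if and only if some character $\chi$ of $A$ is non-trivial on all the $\varphi(W)$.

The character group $\widehat W$ is a vector space over $\ko_W$ by precomposition. Its dimension is $m_W$, since $|\widehat W|=|W|$. A character $\chi$ of $A$ gives linear maps
$$
T_W\colon Y_W\to\widehat W,\qquad \varphi\mapsto\chi\circ\varphi ,
$$
and $\chi$ is non-trivial on $\varphi(W)$ exactly when $\varphi\notin\Ker(T_W)$.

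It remains to see that every family $(T_W)$ of linear maps comes from a character. Choose a basis $(\varphi_{W,j})_j$ of each $Y_W$. By \eqref{eq:socle}, the sum of the subgroups $\varphi_{W,j}(W)$ is direct. Define $\chi$ on this sum by $\chi\circ\varphi_{W,j}=T_W(\varphi_{W,j})$, and extend it to $A$.
\end{proof}

Take for $A$ an obstruction, and $D_W=Y_W\smallsetminus\{0\}$. Since no linear map $\ko^{m+1}\to\ko^m$ is injective, we obtain:

\begin{cor}\label{cor:obstruction}
If $V$ is an obstruction in $G$, the kernel of every irreducible representation of $G$ contains a simple submodule of $V$.
\end{cor}

The maximality argument in the following proof is that of \cite[Lemma 3.6]{CaHa--20}.

\begin{lem}\label{lem:project}
Let $Y$ be a finite-dimensional vector space over a field $\ko$, and let $D\subset Y\smallsetminus\{0\}$. Assume that $D$ meets the kernel of every linear map $Y\to\ko^m$.

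Then there is a surjective linear map $T\colon Y\to\ko^{m+1}$ such that every direction of $\ko^{m+1}$ is spanned by an element of $T(D)$.
\end{lem}

\begin{proof}
Let $B$ be maximal among the subspaces of $Y$ disjoint from $D$. The assumption forces $\dim Y/B\ge m+1$. By maximality, every direction of $Y/B$ is spanned by the image of an element of $D$. Compose $Y\to Y/B$ with any linear surjection $Y/B\to\ko^{m+1}$. Each direction of $\ko^{m+1}$ is the isomorphic image of a direction of $Y/B$, so the composite has the required property.
\end{proof}

\section{On the structure of non-injective families}\label{sec:main}

\subsection{Proof of (2) $\Rightarrow$ (1) in Theorem \ref{thm:main}}

Let $V\cong W^{m+1}$ be an obstruction of type $(q,m)$. View $X_1,\dots,X_r$ as subsets of $\Hom_G(W,V)\cong\F_q^{m+1}$. Fix a non-zero $w\in W$, and set
$$
F_i=\{\varphi(w)\mid\varphi\in X_i\}\subset V .
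$$
Let $\pi$ be an irreducible representation of $G$. By Corollary \ref{cor:obstruction}, its kernel contains a simple submodule of $V$. As the $X_i$ determine all directions, this submodule is $(\varphi-\psi)(W)$ for some $i$ and some distinct $\varphi,\psi\in X_i$. The map $\varphi-\psi$ is injective, so $\varphi(w)$ and $\psi(w)$ are distinct elements of $F_i$. They have the same image under $\pi$. \qed

\subsection{Linearizing a finite subset}

For Property $P(n)$ one can replace each element, independently of the others, by a generator of a minimal normal subgroup in its normal closure; this is done in \cite[Section 4]{CaHa--20}. Here the elements are the quotients $xy^{-1}$ from a set $F$, and their replacements must again be differences from a set of size at most $|F|$. This is where nilpotency is used.

In this subsection $U$ is a finite nilpotent normal subgroup of $G$. We use the notation of Section \ref{sec:modules}, with $A$ the centre of $U$.

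\begin{lem}\label{lem:theta}
Let $H$ be a non-trivial subgroup of $U$, not necessarily normal. There are $W\in\mathcal W$ and a non-trivial group homomorphism $\theta\colon H\to Y_W$ such that
$$
\theta(h)(W)\le\nc h\qquad\text{for all }h\in H .
$$
\end{lem}

\begin{proof}
Let $M$ be the set of homomorphisms $f\colon H\to A$ such that $f(h)\in\nc h$ for all $h\in H$. It is a finite abelian group under pointwise multiplication. It is a $\Z[G]$-module for the action on values, $(g\cdot f)(h)=gf(h)g^{-1}$.

We claim that $M$ is non-zero. Let $\{e\}=Z_0\le Z_1=A\le Z_2\le\cdots$ be the upper central series of $U$. For $j\ge2$ and $u\in U$, the map $x\mapsto[x,u]$ induces a homomorphism $Z_j/Z_{j-1}\to Z_{j-1}/Z_{j-2}$. By the definition of $Z_{j-1}$, each non-trivial element of $Z_j/Z_{j-1}$ has a non-trivial image for some $u$. Let $i\ge1$ be least with $H\le Z_i$. Composing such maps, we find $u_1,\dots,u_{i-1}\in U$ for which
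$$
h\longmapsto[\cdots[[h,u_1],u_2],\dots,u_{i-1}]
$$
is a non-trivial homomorphism $H\to A$. (For $i=1$ it is the inclusion.) Its value at $h$ lies in $\nc h$, and the claim follows.

Let $M_0$ be a simple submodule of $M$. For $h\in H$, define $\theta(h)\colon M_0\to A$ by $\theta(h)(f)=f(h)$. This is a map of $\Z[G]$-modules with image in $\nc h$. Since the elements of $M_0$ are homomorphisms, $\theta(hh')=\theta(h)+\theta(h')$. Since $M_0\ne0$, some $\theta(h)$ is non-zero. In particular $M_0$ embeds in $A$, and we may identify it with a member $W$ of $\mathcal W$.
\end{proof}

\begin{prop}\label{prop:linear}
Let $F$ be a non-empty finite subset of $G$. There are subsets $\Phi_W\subset Y_W$, for $W\in\mathcal W$, such that:
\begin{enumerate}[label=(\roman*)]
\item $0\in\Phi_W$ and $|\Phi_W|\le|F|$ for every $W$;
\item for distinct $x,y\in F$ with $xy^{-1}\in U$, there are $W\in\mathcal W$ and a non-zero $\varphi\in\Phi_W-\Phi_W$ with $\varphi(W)\le\nc{xy^{-1}}$.
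\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $|F|$. If $|F|=1$, take $\Phi_W=\{0\}$ for all $W$.

Let $|F|\ge2$. We shall find a partition $F=F^1\sqcup\dots\sqcup F^s$ into $s\ge2$ non-empty parts, and sets $\Phi^0_W\ni0$ of size at most $s$ which satisfy (ii) whenever $x$ and $y$ lie in different parts.

If $F$ meets at least two cosets of $U$, partition it according to these cosets and take $\Phi^0_W=\{0\}$. There is nothing to check, since $xy^{-1}\notin U$ for $x,y$ in different parts.

Suppose that $F$ lies in one coset of $U$. Right translations do not change the quotients $xy^{-1}$, so we may assume that $e\in F\subset U$. Apply Lemma \ref{lem:theta} to $H=\langle F\rangle$, obtaining $\theta\colon H\to Y_{W_0}$. As $F$ generates $H$ and $\theta(e)=0$, the map $\theta$ is not constant on $F$. Partition $F$ into the fibres of $\theta$. Take $\Phi^0_{W_0}=\theta(F)$, and $\Phi^0_W=\{0\}$ for $W\ne W_0$. For $x,y$ in different fibres, $\theta(x)-\theta(y)=\theta(xy^{-1})$ is non-zero and has image in $\nc{xy^{-1}}$, as required.

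In both cases, the induction hypothesis provides sets $\Phi^j_W$ for each part $F^j$. Put $\Phi_W=\Phi^0_W\cup\Phi^1_W\cup\dots\cup\Phi^s_W$. Then (ii) holds for all pairs. All these sets contain $0$, so
$$
|\Phi_W|\le1+(s-1)+\sum_{j=1}^s\big(|F^j|-1\big)=|F| .
$$
This proves (i).
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Let $F_1,\dots,F_r$ be as in (1); we may assume that they are non-empty. The finite set
$$
E=\bigcup_{i=1}^r\{xy^{-1}\mid x,y\in F_i,\ x\ne y\}
$$
is irreducibly unfaithful. By Theorem \ref{thm:finite}, so is $E_1=E\cap\Fnil(G)$. The normal subgroup $U=\nc{E_1}$ is finite and nilpotent. Let $\Phi_{i,W}\subset Y_W$ be the sets given by Proposition \ref{prop:linear} for $F_i$, and put
$$
D_W=\bigcup_{i=1}^r\big(\Phi_{i,W}-\Phi_{i,W}\big)\smallsetminus\{0\}.
$$
The kernel of any irreducible representation of $G$ contains $\nc z$ for some $z\in E_1$. It therefore contains $\varphi(W)$ for some $W\in\mathcal W$ and some $\varphi\in D_W$. By Lemma \ref{lem:abelian}, there is one $W\in\mathcal W$ such that $D_W$ meets the kernel of every linear map $Y_W\to\ko^m$, where $\ko=\ko_W$ and $m=m_W$.

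Let $T\colon Y_W\to\ko^{m+1}$ be given by Lemma \ref{lem:project}. Since $\dim Y_W\ge m+1$, the group $G$ contains an obstruction of type $(|\ko|,m)$. The sets $X_i=T(\Phi_{i,W})$ satisfy $|X_i|\le|F_i|\le n_i$. Their differences include $T(D_W)$, so together they determine all directions. Thus (2) holds. \qed

\subsection{Unfaithful subsets of least size}

We need a theorem of Bose and Burton \cite{BoBu--66}: \emph{let $\mathcal B$ be a set of directions in a finite vector space over $\F_q$ of dimension at least $m+1$, such that every subspace of codimension $m$ contains a member of $\mathcal B$. Then $|\mathcal B|\ge N(q,m)$, with equality only if $\mathcal B$ is the set of directions of a subspace of dimension $m+1$.}

\begin{proof}[Proof of Theorem \ref{thm:least}]
A set of the stated form is irreducibly unfaithful by Corollary \ref{cor:obstruction}.

Conversely, let $F$ be irreducibly unfaithful of size $n$. Its proper subsets are irreducibly faithful. Hence $e\notin F$, and $F\subset\Fnil(G)$ by Theorem \ref{thm:finite}. Let $A$ be the centre of the finite nilpotent group $\nc F$. For $x\in F$, the intersection $\nc x\cap A$ is non-trivial, so it contains a simple submodule $M_x$. No irreducible representation of $G$ is non-trivial on all the $M_x$.

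By Lemma \ref{lem:abelian}, there is $W\in\mathcal W$, with $q=|\ko_W|$ and $m=m_W$, for which the following holds. If $\mathcal B$ is the set of directions of $Y_W$ corresponding to those $M_x$ which are isomorphic to $W$, then the kernel of every linear map $Y_W\to\ko_W^m$ contains a member of $\mathcal B$. In particular $\dim Y_W\ge m+1$, and $G$ contains an obstruction of type $(q,m)$. Since $G$ has $P(n-1)$, we get
$$
|\mathcal B|\le n\le N(q,m).
$$
By the theorem of Bose and Burton, equality holds throughout. So the $M_x$ are pairwise distinct, and they are exactly the simple submodules of an obstruction $V$.

It remains to show that $\nc x=M_x$ for each $x\in F$. Consider
$$
\eta=\prod_{y\in F\smallsetminus\{x\}}(1-\mu_{M_y})\in\CC[V].
$$
It is non-zero, by Property $P(n-1)$ and Proposition \ref{prop:criterion}. For $y\ne x$ we have $\eta\mu_{\nc y}=\eta\mu_{M_y}\mu_{\nc y}=0$. Therefore
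$$
0=\eta\,\varepsilon_F=\eta\,(1-\mu_{\nc x}),
$$
so that $\eta g=\eta$ for all $g\in\nc x$. As $\eta$ is non-zero and supported in $V$, this gives $\nc x\le V$. It also shows that $\nc x$ contains no $M_y$ with $y\ne x$, since $\eta\mu_{M_y}=0$. The module $V$ being semi-simple, we conclude that $\nc x=M_x$.
\end{proof}

\section{Sets which determine all directions}\label{sec:directions}

\subsection{The constant $\alpha(q,m)$}

Let $G_{(q,m)}=\mathrm{GL}_m(\F_q)\ltimes(\F_q^m)^{m+1}$. All minimal normal subgroups of this group are isomorphic to the natural module $\F_q^m$ \cite[Example 1.6]{CaHa--20}. It therefore contains an obstruction of type $(q,m)$, and none of another type.

\begin{rem}
A constant $\alpha_{(q,m)}$ is defined in \cite[Section 5.3]{CaHa--20} by means of subsets of $(\F_q^m)^{m+1}$ rather than $\F_q^{m+1}$. It is the least $n$ for which $Q(n)$ fails in $G_{(q,m)}$ \cite[Observation 5.9]{CaHa--20}. By Corollary \ref{cor:PQ}, it equals $\alpha(q,m)$.
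\end{rem}

\begin{lem}\label{lem:upper}
We have $\alpha(q,m)\le3\sqrt{2q^m}$ for all $q$ and $m$.
\end{lem}

\begin{proof}
Write $q^m=p^d$ with $p$ prime, and view $\F_q^m$ as a vector space over $\F_p$. We first write $\F_q^m=B+C$ with $|B|,|C|\le\sqrt{2q^m}$. If $d$ is even, take complementary subspaces of dimension $d/2$. If $d$ is odd, write $\F_q^m=L_1\oplus L_2\oplus\F_p$ with $\dim L_1=\dim L_2$. Set $s=\lceil\sqrt p\,\rceil\le\sqrt{2p}$, and take
$$
B=L_1+\{0,1,\dots,s-1\},\qquad C=L_2+\{0,s,\dots,(s-1)s\}.
$$
Now let $X=(\{0,1\}\times B)\cup(\{0\}\times(-C))$. Then $X-X$ contains $\{0,1\}\times\F_q^m$, so $X$ determines all directions.
\end{proof}

\begin{lem}\label{lem:six}
We have $\alpha(q,m)\le6$ if and only if $N(q,m)\le15$.
\end{lem}

\begin{proof}
Six points determine at most $15$ directions. For the converse, the types with $N(q,m)\le10$ satisfy $\alpha(q,m)\le 6$ by \cite[Lemma 5.4]{CaHa--20}. Four types remain.

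For $(11,1)$ and $(13,1)$, take the points $(4,0)$, $(-8,0)$, $(0,\pm2)$, $(-3,\pm1)$. They determine the directions of $(1,0)$, of $(0,1)$, and of $(\pm t,1)$ for $t=1,2,3,4,5,7$.

For $(3,2)$, take the three points $(t,0,0)$, together with $(0,1,0)$, $(0,1,1)$ and $(1,1,2)$. The differences between the two triples give all vectors $(t,1,u)$. The differences within the triples give the other four directions.

For $(2,3)$, take $0$, the four vectors of a basis, and their sum.
\end{proof}

\subsection{Nine points}

The first inequality below expresses the known fact that no binary linear code of length $8$ and dimension $3$ has covering radius $2$; see \cite{GrSl--85}. We include a short proof.

\begin{lem}\label{lem:nine}
We have $\alpha(2,4)\ge10$ and $\alpha(31,1)=9$.
\end{lem}

\begin{proof}
Suppose that a set $X$ of nine points of $\F_2^5$ determines all directions. Among its $36$ pairs, select one with sum $v$ for each of the $31$ non-zero vectors $v$. Let $v_1,\dots,v_5$ be the sums of the other five pairs. Let $\lambda$ be a non-zero linear form, vanishing at exactly $a$ points of $X$. Counting the pairs on whose sum $\lambda$ equals $1$, we find
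$$
a(9-a)=16+|\{i\mid\lambda(v_i)=1\}| .
$$
The left side belongs to $\{0,8,14,18,20\}$. So $\lambda(v_i)=1$ for exactly two or four indices $i$. As this holds for every $\lambda\neq0$, we have $v_1+\dots+v_5=0$. Then the $v_i$ do not span $\F_2^5$, and some non-zero $\lambda$ vanishes on all of them. This is a contradiction.

The plane $\F_{31}^2$ has $32>\binom82$ directions, so $\alpha(31,1)\ge9$. Consider the nine points
$$
(3,0),\quad(4,0),\quad(-8,0),\quad(0,\pm6),\quad(-9,\pm3),\quad(-11,\pm2).
$$
They determine the two coordinate directions. For fifteen pairs of points $(x,y)$, $(x',y')$, the table gives $(x-x')/(y-y')\in\F_{31}$ up to sign.
$$
\begin{array}{c|ccccccc}
 &(3,0)&(4,0)&(-8,0)&(-11,2)&(-11,-2)&(-9,3)&(-9,-3)\\ \hline
(0,6)&15&11&9&5&13&3&1\\
(-9,3)&4&6&10&2&12&&\\
(-11,2)&7&8&14&&&&
\end{array}
$$
Each of $1,\dots,15$ occurs. The set is invariant under $(x,y)\mapsto(x,-y)$, so both signs are attained, and all directions are determined.
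\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
We use Corollary \ref{cor:PQ} throughout.

(i) If $P(\lceil n^2/18\rceil)$ fails, there is an obstruction of a type $(q,m)$ with $q^m<n^2/18$. Then $\alpha(q,m)\le n$ by Lemma \ref{lem:upper}, and $Q(n)$ fails.

(ii) This follows from Lemma \ref{lem:six}.

(iii) We have $N(2,4)=31$ and $N(31,1)=32$. By Lemma \ref{lem:nine}, the group $G_{(2,4)}$ has $Q(9)$ but not $P(31)$, while $C_{31}\times C_{31}$ has $P(31)$ but not $Q(9)$.
\end{proof}

\appendix

\section{A Polish group with $P(1)$ and without $P(2)$}\label{app:Polish}

For $k\ge1$, let $\Omega_k$ be the group of those $t\in\{\pm1\}^{2k+1}$ whose coordinates have product $1$. Let $\delta_k^+$ be the Dirac measure at $(1,\dots,1)$. Let $\delta_k^-$ be the uniform probability measure on the $2k+1$ points with exactly one coordinate equal to $+1$; these points lie in $\Omega_k$. With $u_k$ the uniform probability measure on $\Omega_k$, define
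$$
\Omega=\prod_{k\ge1}\Omega_k,\qquad
\nu^\pm=\bigotimes_{k\ge1}\Big(\big(1-\tfrac1k\big)\delta_k^\pm+\tfrac1k u_k\Big),\qquad
\mathcal H^\pm=L^2(\Omega,\nu^\pm).
$$
Let $\chi_{k,j}$ be the character of $\Omega$ given by the $j$-th coordinate of $\Omega_k$. Then
\begin{equation}\label{eq:small}
\nu^+(\chi_{k,j}\ne1)\le2/k\qquad\text{and}\qquad\nu^-(\chi_{k,j}\ne-1)\le2/k .
\end{equation}

The restricted sum $S$ of the $\Omega_k$ acts on $\Omega$ by translations. Both measures are quasi-invariant, because their factors have full support. Both are ergodic, by Kolmogorov's zero-one law. Let $s\mapsto T_s$ be the associated unitary representation of $S$ on $\mathcal H^\pm$. Let $M_\chi$ be the operator of multiplication by a continuous character $\chi$ of $\Omega$. We have $T_sM_\chi=\chi(s)M_\chi T_s$, with $\chi(s)=\pm1$. The $M_\chi$ generate the maximal abelian algebra $L^\infty(\Omega,\nu^\pm)$. By ergodicity, the $M_\chi$ and $T_s$ together act irreducibly on each of $\mathcal H^+$ and $\mathcal H^-$.

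\begin{proof}[Proof of Proposition \ref{prop:Polish}]
Give $\mathrm U(\mathcal H^+)\times\mathrm U(\mathcal H^-)$ the strong operator topology. Let $G$ be the closed subgroup generated by the pairs $(M_\chi,M_\chi)$ and $(T_s,T_s)$, together with
$$
z_+=(-\id,\id)\qquad\text{and}\qquad z_-=(\id,-\id).
$$
It is a Polish group, and its commutator subgroup is the central subgroup $\{e,z_+z_-\}$. The two projections are irreducible representations which separate points, so $G$ has $P(1)$.

Suppose that an irreducible representation $\pi$ is non-trivial on both $z_+$ and $z_-$. By Schur's Lemma, $\pi(z_\pm)=-\id$. Then $\pi$ is trivial on the commutator subgroup, so it is a character. The elements
$$
g_{k,j}=(M_{\chi_{k,j}},-M_{\chi_{k,j}})\in G
$$
satisfy $g_{k,j}^2=e$ and $g_{k,1}\cdots g_{k,2k+1}=z_-$. For each $k$ we can therefore choose $j(k)$ with $\pi(g_{k,j(k)})=-1$. But \eqref{eq:small} implies that $g_{k,j(k)}\to e$ strongly, which contradicts the continuity of $\pi$. Hence $\{z_+,z_-\}$ is irreducibly unfaithful.
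\end{proof}

\section{On countable subsets of discrete groups}\label{app:countable}

Let $G$ be a discrete group, and let $R$ be the union of its finite normal subgroups; it is a normal subgroup. Let $\mathcal P$ be the set of positive definite functions $\psi$ on $G$ with $\psi(e)=1$, extended linearly to $\CC[G]$. It is convex, and compact for pointwise convergence. Its extreme points are the functions $\langle\pi(\cdot)\xi,\xi\rangle$ with $\pi$ irreducible and $\|\xi\|=1$.

\begin{proof}[Proof of Proposition \ref{prop:countable}]
We may assume that $e\notin F$. Enumerate $F$ as $x_1,x_2,\dots$

\vskip.2cm

\emph{Step 1. There is a set $E$ with $F\cap R\subset E\subset R\smallsetminus\{e\}$, all of whose finite subsets are irreducibly faithful, and which meets $\nc{x_j}$ whenever $\nc{x_j}\cap R$ is infinite.}

In Case (i), take $E=R\smallsetminus\{e\}$ and use Corollary \ref{cor:PQ}.

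In Case (ii), we construct finite irreducibly faithful sets $E_0\subset E_1\subset\cdots$, starting with $E_0=F\cap\Fnil(G)$. If $\nc{x_j}\cap R$ is finite, let $E_j=E_{j-1}$. Otherwise this infinite group contains some $y$ with $y\,\varepsilon_{E_{j-1}}\ne\varepsilon_{E_{j-1}}$, because $\varepsilon_{E_{j-1}}$ is non-zero and finitely supported. Then $(1-\mu_{\nc y})\varepsilon_{E_{j-1}}\ne0$, so $E_j=E_{j-1}\cup\{y\}$ is irreducibly faithful by Proposition \ref{prop:criterion}. Set $E=(F\cap R)\cup\bigcup_jE_j$. For a finite $S\subset E$, the set $S\cap\Fnil(G)$ lies in some $E_j$. Hence $S$ is irreducibly faithful by Theorem \ref{thm:finite}.

\vskip.2cm

\emph{Step 2. There are $\psi_0\in\mathcal P$ and, for each $j$, a convex combination $\beta_j$ of elements of $\nc{x_j}$, such that $\psi_0(\beta_j^*\beta_j)\le3^{-j}$.}

For a finite $S\subset E$, consider the function $g\mapsto\langle g\varepsilon_S,\varepsilon_S\rangle/\|\varepsilon_S\|_2^2$, computed in $\ell^2(G)$. It belongs to $\mathcal P$, it vanishes outside $R$, and it vanishes on $\mu_{\nc y}$ for $y\in S$. Let $\psi_0$ be a cluster point of this net. It vanishes outside $R$, and on $\mu_{\nc y}$ for all $y\in E$.

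If $\nc{x_j}$ contains some $y\in E$, take $\beta_j=\mu_{\nc y}$. If not, then $\nc{x_j}$ is infinite and $\nc{x_j}\cap R$ is finite, by Step 1. In that case take for $\beta_j$ the average of $3^j$ elements of $\nc{x_j}$ lying in distinct cosets of $R$, so that $\psi_0(\beta_j^*\beta_j)=3^{-j}$.

\vskip.2cm

\emph{Step 3. Conclusion.}

The function $\psi\mapsto\sum_j\psi(\beta_j^*\beta_j)$ from $\mathcal P$ to $[0,\infty]$ is affine and lower semi-continuous. Its minimum is at most $1/2$, and is attained on a closed face of $\mathcal P$. By the Krein--Milman Theorem, it is attained at an extreme point $\psi=\langle\pi(\cdot)\xi,\xi\rangle$. If $x_j$ were in $\Ker(\pi)$, we would have $\pi(\beta_j)=\id$ and $\psi(\beta_j^*\beta_j)=1$. So the kernel of the irreducible representation $\pi$ is disjoint from $F$.
\end{proof}

\end{document}
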